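\documentclass[12pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, enumerate}

\newcommand{\la}{\lambda}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\mD}{{\mathscr D}}
\newcommand{\mJ}{{\mathscr J}}
\newcommand{\ff}{{\mathbf f}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\mt}{mt}
\DeclareMathOperator{\Chain}{Chain}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
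\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{The Invariant Subspace Lattice of a Generalized Differentiation Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the closed invariant subspaces of a generalized differentiation operator $D$ on its space $C^\infty(D)$ of smooth vectors. Aleman and Bergman described those on which $D$ has void spectrum, assuming that $D$ has a quasi-nilpotent right inverse. We remove this assumption and classify all invariant subspaces on which the spectrum is not the whole plane. The remaining ones, whose structure was unknown even for $d/dx$, are studied by means of an index. We prove that a subspace of finite index $n$ is an intersection of $n+1$ subspaces from the classified list, and that for $n\ge2$ the number $n+1$ is optimal. The lattice as a whole is universal: if the eigenvalues of a self-adjoint restriction grow polynomially, then every continuous operator on a nuclear Fr\'echet space is induced by $D$ on a quotient of two invariant subspaces.
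\end{abstract}

\section{Introduction}

This paper is concerned with the closed subspaces of $C^\infty(a,b)$ which are invariant for differentiation, and with their analogues for more general operators. The subject was opened by Aleman and Korenblum \cite{AK}. They showed that the spectrum of $d/dx$ on such a subspace is void, discrete, or equal to $\bC$, and they determined the subspaces of the first kind, called \emph{residual}.

For the second kind one asks whether the subspace is spanned by its residual part and its root vectors. Aleman, Baranov and Belov \cite{ABB} found that this form of spectral synthesis can fail. Baranov and Belov \cite{BB} characterized the spectra for which it holds, and proved that the subspaces with given spectrum and residual part form a chain. Khabibullin \cite{Kh} and Abuzyarova \cite{Ab} showed how to describe subspaces which admit synthesis by two equations. For the third kind we are not aware of any earlier structure theorem.

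Aleman and Bergman \cite{AB} moved the problem to an abstract setting. They consider \emph{admissible pairs} $D,V$ on a Hilbert space, where $D$ is closed, has a one-dimensional kernel and a self-adjoint restriction with compact resolvent, and $V$ is a compact quasi-nilpotent right inverse of $D$. They prove that the three kinds of spectra persist, and they describe the residual subspaces. Avelin \cite{Av} has since found the residual subspaces for differentiation on smooth convex domains. Neither paper describes the subspaces with nonvoid spectrum.

Our aim is to treat subspaces of all three kinds, and to do so without the operator $V$.

\begin{definition}
A closed densely defined operator $D$ on a separable infinite-dimensional Hilbert space $H$ is a \emph{generalized derivative} if
\begin{enumerate}[(i)]
\item $D$ has a self-adjoint restriction $A$ with compact resolvent,
\item $\dim\ker(D-\la)=1$ for every $\la\in\bC$.
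\end{enumerate}
\end{definition}

Throughout, $D$ is such an operator, and $t_1,t_2,\dots$ are the eigenvalues of $A$ in order of increasing modulus. We give $X=C^\infty(D)=\bigcap_k\mD(D^k)$ the Fr\'echet topology of the norms $\|x\|_k^2=\sum_{j\le k}\|D^jx\|^2$. We write $\mJ$ for the set of closed $D$-invariant subspaces $\cJ\ne X$. The \emph{index} of $\cJ$ is
\[
\ind\cJ=\dim\ \{x\in X:\ (D-\la)x\in\cJ\}/\cJ .
\]
It is a counterpart of the familiar index of a shift-invariant subspace of the Bergman space.

\begin{theorem}\label{T:index}
Let $\cJ\in\mJ$.
\begin{enumerate}[(i)]
\item The index does not depend on $\la$. If $\ind\cJ=1$, then $\sigma(D|\cJ)$ is a discrete, possibly void, set of eigenvalues. Otherwise $\sigma(D|\cJ)=\bC$.
\item For every $D$, each of the values $1,2,\dots,\infty$ is the index of some $\cJ\in\mJ$.
\end{enumerate}
\end{theorem}

As in \cite{AB}, the main tool is a generalized Fourier transform. It identifies the dual of $H$ with a de Branges space $\cH=\cH(E)$, and the dual of $X$ with $\cP=\bC[z]\cH$. For $\varphi_1,\dots,\varphi_m\in\cP$ put
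\[
\cJ(\varphi_1,\dots,\varphi_m)=\{x\in X:\ \varphi_j(D^kx)=0\text{ for all }j\text{ and all }k\ge0\}.
\]

If $\ind\cJ=1$, we count each eigenvalue of $D|\cJ$ with its algebraic multiplicity, so that the spectrum is a divisor $\Lambda$. Let $\cH^\Lambda$ consist of the functions in $\cH$ which vanish on $\Lambda$. If $\cH^\Lambda\neq\{0\}$, then $\cH^\Lambda=G\cK_\Lambda$, where $G$ has zero divisor $\Lambda$ and $\cK_\Lambda$ is a de Branges space. A member $\cL$ of the chain of de Branges subspaces of $\cK_\Lambda$ is called \emph{saturated} if it does not have codimension one in another member. By $\theta(\cL)\ge0$ we denote the amount by which its mean type falls short of that of $\cK_\Lambda$. Details are given in Section \ref{S:prelim}.

\begin{theorem}\label{T:class}
Let $\Lambda$ be a divisor. The subspaces $\cJ\in\mJ$ of index one with spectrum $\Lambda$ are the following.
\begin{enumerate}[(i)]
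\item Those which are not dense in $H$ exist if and only if $\cH^\Lambda\ne\{0\}$. They correspond bijectively to the pairs $(\cL,\gamma)$, where $\cL\in\Chain(\cK_\Lambda)$ is saturated and $\gamma\in[-\theta(\cL),\theta(\cL)]$, by
\[
\cJ_{\cL,\gamma}=\{x\in X:\ D^kx\in M\text{ for all }k\ge0\}.
\]
Here $M\subset H$ is the subspace annihilated by $e^{i\gamma z}G\cL$, and it is the closure of $\cJ_{\cL,\gamma}$ in $H$. We have $\cJ_{\cL,\gamma}\supset\cJ_{\cL',\gamma'}$ if and only if $\cL\subset\cL'$ and $|\gamma-\gamma'|\le\theta(\cL)-\theta(\cL')$.
\item Those which are dense in $H$ are the spaces $\cJ(g)$, where $g\in\cP\setminus\cH$ has zero divisor $\Lambda$. If one such $g$ exists, they are parametrized bijectively as $\cJ(e^{i\beta z}g)$, with $\beta$ in a compact interval.
\end{enumerate}
\end{theorem}

For an admissible pair and $\Lambda=\emptyset$ this recovers the description in \cite[Theorem 2]{AB}. It also extends the chain theorem of \cite{BB} to every $D$ (Corollary \ref{C:chain}).

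For the third kind of subspace, the natural guess is that a subspace of index $n$ is an intersection of $n$ subspaces of index one, just as a vector bundle on the sphere splits into line bundles. The guess is wrong by exactly one.

\begin{theorem}\label{T:finite}
\begin{enumerate}[(i)]
\item If $\ind\cJ=n<\infty$, then $\cJ=\cJ(\varphi_0,\dots,\varphi_n)$ for some $\varphi_j\in\cP$, and $\cJ$ is an intersection of at most $n+1$ subspaces of index one. Conversely, an intersection of $m$ subspaces of index one has index at most $m$.
\item Let $D=-i\,d/dx$ on a compact interval. For every $n\ge2$ there is a subspace of index $n$ which is not an intersection of $n$ subspaces of index one.
\end{enumerate}
\end{theorem}

Thus the subspaces of finite index are exactly the finite intersections of the spaces in Theorem \ref{T:class}. The case $n=1$ of (i) gives two equations with no synthesis hypothesis. The last theorem shows what a description of the entire lattice would have to contain.

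\begin{theorem}\label{T:univ}
The following are equivalent.
\begin{enumerate}[(i)]
\item There are $c,C,\varepsilon,p>0$ such that $cm^\varepsilon\le1+|t_m|\le Cm^p$ for all $m$.
\item The operators induced by $D$ on quotients $\cJ_2/\cJ_1$ of closed invariant subspaces are, up to similarity, exactly the continuous linear operators on nuclear Fr\'echet spaces.
\end{enumerate}
In this case, for a given operator, $\cJ_1$ and $\cJ_2$ can be chosen so that every invariant subspace between them has spectrum $\bC$.
\end{theorem}

For $d/dx$ and for regular Schr\"odinger operators, the lattice therefore contains, as an interval, the invariant subspace lattice of every operator on every nuclear Fr\'echet space. By Atzmon's example \cite{At} of such an operator without invariant subspaces, there are $\cJ_1\subset\cJ_2$ with $\dim\cJ_2/\cJ_1=\infty$ and no closed invariant subspace strictly between them. A similar phenomenon in the Bergman space goes back to \cite{ABFP}.

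Two things are not achieved here. The representation in Theorem \ref{T:finite} is not unique, and for general $D$ we have no explicit test for synthesis like the one in \cite{BB}.

Section \ref{S:ex} lists examples, Section \ref{S:prelim} collects the facts we need about de Branges spaces, and Section \ref{S:model} constructs the model. Theorems \ref{T:index}(i) and \ref{T:class} are proved in Section \ref{S:disc}, and the remaining statements in Section \ref{S:full}.

\section{Examples}\label{S:ex}

\subsection{The classical case}
For $D=-i\,d/dx$ on $L^2(0,\ell)$ we have $X=C^\infty[0,\ell]$. Call a function \emph{flat} on a set if it vanishes there with all its derivatives. The functions which are flat on a union of $n$ disjoint closed intervals form a subspace of index $n$.

Since $X$ is a quotient of $C^\infty(a,b)$ when $[0,\ell]\subset(a,b)$, our results apply to the invariant subspaces of $C^\infty(a,b)$ which contain all functions vanishing on $[0,\ell]$. In particular, Theorem \ref{T:finite}(ii) and the universality in Theorem \ref{T:univ} hold on open intervals as well.

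\subsection{Admissible pairs}
If $D,V$ is admissible, then $D$ is a generalized derivative by \cite[Lemma 1]{AB}. This covers the regular Schr\"odinger operators, canonical systems and operators with removable spectrum considered there.

\subsection{Singular Schr\"odinger operators}
Let $D=-d^2/dx^2+q$ on $(a,b]$ with maximal domain, regular at $b$ and in the limit point case at $a$. If the Dirichlet restriction has discrete spectrum, then $D$ is a generalized derivative. It need not belong to an admissible pair. For example, $q(x)=x^2$ on $(-\infty,0]$ gives $t_m=4m-1$. By Lindel\"of's theorem this is not the zero set of a function of exponential type, as it would be for an admissible pair by the model of \cite{AB}.

\section{Preliminaries}\label{S:prelim}

We write $f^\#(z)=\overline{f(\bar z)}$. The mean type $\mt(h)=\limsup_{y\to+\infty}y^{-1}\log|h(iy)|$ is additive on products of nonzero functions of bounded type in $\bC_+$. An HB function is an entire function $F$ with $|F|>|F^\#|$ in $\bC_+$. We always assume that $F$ has no real zeros.

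The de Branges space $\cH(F)$ consists of the entire functions $f$ with $f/F,\,f^\#/F\in H^2(\bC_+)$, normed by $\|f/F\|_{L^2(\bR)}$. Equivalently, both quotients are of bounded type, of nonpositive mean type, and square integrable on $\bR$. For $\cH_k=\cH((z+i)^kF)$, $k\ge0$, this gives
\begin{equation}\label{scale}
(z-\la)\cH_k=\{f\in\cH_{k+1}:\ f(\la)=0\},\qquad \cH_{k+1}=\cH_0+z\cH_k .
\end{equation}
The inclusion $\cH_k\to\cH_{k+1}$ is compact. Indeed, a bounded sequence has a locally uniformly convergent subsequence, and the extra weight $(1+x^2)^{-1}$ controls the tails.

A closed subspace $\cN$ of a de Branges space $\cK$ will be called \emph{nearly invariant} if it has no common zeros and $f/(z-\la)\in\cN$ whenever $f\in\cN$ and $f(\la)=0$. Let $\Chain(\cK)$ be the set of nearly invariant subspaces with $\cN^\#=\cN$. We use three known results.
\begin{enumerate}[(A)]
\item \cite[Theorem 23]{dB} Consider a Hilbert space of entire functions with bounded point evaluations and no common zeros. Suppose that $f\mapsto f^\#$ maps it isometrically into itself, and that $\frac{z-\bar\la}{z-\la}f$ belongs to it and has the norm of $f$ whenever $f(\la)=0$, $\la\notin\bR$. Then it is a de Branges space.
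\item \cite[Theorem 35]{dB} $\Chain(\cK)$ is totally ordered by inclusion.
\item \cite[Theorem 1.1]{Ma}, see also \cite{AB}. Every nearly invariant subspace of $\cK$ is $e^{i\gamma z}$ times a de Branges space, with $\gamma\in\bR$.
\end{enumerate}

For $\cK=\cH(F)$ and $\cL=\cH(F_1)\in\Chain(\cK)$ put $\theta(\cL)=\mt(F/F_1)$. The reproducing kernel $k_i$ of $\cL$ satisfies $\mt(k_i/F_1)=0$. Hence $\theta(\cL)=-\max\{\mt(f/F):0\ne f\in\cL\}$. The following lemma is in \cite{AB} for regular spaces.

\begin{lemma}\label{L:near}
The nearly invariant subspaces of $\cK$ are the spaces $e^{i\gamma z}\cL$ with $\cL\in\Chain(\cK)$ and $|\gamma|\le\theta(\cL)$. Moreover, $e^{i\gamma z}\cL\subset e^{i\gamma'z}\cL'$ if and only if $\cL\subset\cL'$ and $|\gamma-\gamma'|\le\theta(\cL)-\theta(\cL')$.
\end{lemma}

\begin{proof}
Let $\cL$ and $\cH(F_2)$ be any de Branges spaces. As $\cL^\#=\cL$, the inclusion $e^{i\gamma z}\cL\subset\cH(F_2)$ means that $e^{\pm i\gamma z}f/F_2\in H^2$ for all $f\in\cL$. This holds exactly when $\cL\subset\cH(F_2)$ and $\mt(f/F_2)\le-|\gamma|$ for all $f\in\cL$. Now use (C) and take $\cH(F_2)=\cK$ for the first assertion, and $\cH(F_2)=\cL'$ for the second.
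\end{proof}

\begin{lemma}\label{L:sat}
A space $\cL\in\Chain(\cK)$ is saturated if and only if $zf\in\cL$ whenever $f\in\cL$ and $zf\in\cK$.
\end{lemma}

\begin{proof}
Fix $g\in\cL$ with $g(0)=1$, and let $Sf=(f-f(0)g)/z$ on $\cK$. The closed space $\cL'=S^{-1}\cL=(\cL+z\cL)\cap\cK$ belongs to $\Chain(\cK)$ by \eqref{scale}. The condition in the lemma says that $\cL'=\cL$.

Let $h\in\cL'\ominus\cL$ vanish at $i$, and put $f=h/(z-i)$. Then $zf\in\cL'$, so $f=S(zf)\in\cL$ and $0=\operatorname{Im}\langle h,f\rangle=-\|f\|^2$. Thus $\dim\cL'/\cL\le1$, and $\cL'=\cL$ if $\cL$ is saturated.

Conversely, let $\cL$ have codimension one in $\cL''\in\Chain(\cK)$. Choose $h\in\cL''\setminus\cL$ with $h(0)=0$. For some $\kappa\in\bC$ we have $(1-\kappa z)h/z\in\cL$. Hence $h/z\in\cL$, and the condition fails.
\end{proof}

The next factorization is used in \cite{BB} for the Paley--Wiener space.

\begin{lemma}\label{L:G}
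Let $\cH=\cH(E)$ and $\cH^\Lambda\ne\{0\}$. There is an entire function $G$ with zero divisor $\Lambda$ such that $\cK_\Lambda=\cH^\Lambda/G$, with the norm $\|Gf\|_\cH$, is a de Branges space.
\end{lemma}

\begin{proof}
Let $B_+$ and $B_-$ be the Blaschke products with zeros $\Lambda\cap\bC_+$ and $\overline{\Lambda\cap\bC_-}$. Let $G_0$ be any entire function with zero divisor $\Lambda$. The function $v=G_0^\#B_+/(G_0B_-)$ is entire and $vv^\#=1$, so $v=e^{2ig}$ with $g=g^\#$. For $G=G_0e^{ig}$ we get $G^\#/G=B_-/B_+$.

If $f\in\cH^\Lambda$, then $G(f/G)^\#=f^\#B_+/B_-$ belongs to $\cH^\Lambda$ and has the same norm as $f$. Zeros in excess of $\Lambda$ can be divided out in $\cH^\Lambda$. Hence $\cK_\Lambda$ has no common zeros and satisfies the hypotheses of (A).
\end{proof}

We shall also use the following theorems on Fr\'echet spaces. Here $s$ is the space of rapidly decreasing sequences.
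\begin{enumerate}[(A)]\setcounter{enumi}{3}
\item \cite[IV.6.4]{Sc} A subspace of the dual of a Fr\'echet space is weak-star closed if its intersection with the polar of each neighbourhood of $0$ is.
\item \cite[26.1]{MV} A continuous linear map between Fr\'echet spaces is onto if and only if preimages of bounded sets under its adjoint are bounded.
\item \cite[\S29]{MV} Every nuclear Fr\'echet space is isomorphic to a closed subspace of $s^\bN$.
\end{enumerate}

\section{The model}\label{S:model}

The part of the next proposition which concerns $H$ is known, see \cite{Mar}. For admissible pairs the extension to $X'$ is in \cite{AB}. Our transform is linear, so that no conjugates appear.

\begin{proposition}\label{P:model}
There are an entire $X$-valued function $z\mapsto\phi_z$ with $\ker(D-z)=\bC\phi_z$, and an HB function $E$, such that the following hold. Here $\cH=\cH(E)$ and $\cH_k=\cH((z+i)^kE)$.
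\begin{enumerate}[(i)]
\item The map $\varphi\mapsto\hat\varphi$, $\hat\varphi(z)=\varphi(\phi_z)$, is a bijection of $X'$ onto $\cP=\bigcup_k\cH_k$. It takes $H'$ isometrically onto $\cH$, and $\varphi\circ D$ to $z\hat\varphi$.
\item A subspace $\cM\subset\cP$ is weak-star closed if and only if $\cM_k=\cM\cap\cH_k$ is closed in $\cH_k$ for every $k$.
\item $D-\la$ maps $X$ onto $X$ for every $\la\in\bC$.
\end{enumerate}
\end{proposition}

\begin{proof}
The eigenvalues $t_m$ are simple. Let $e_m$ be an orthonormal basis of eigenvectors, and let $0\ne g\in\ker(D-i)$. For $z\notin\sigma(A)$ the vector $(A-i)(A-z)^{-1}g$ spans $\ker(D-z)$. If $g$ were orthogonal to $e_m$, the same formula on $e_m^\perp$ would give a second eigenvector at $z=t_m$. So we may normalize $e_m$ to have $b_m=(t_m-i)\langle g,e_m\rangle>0$. Choose a real entire function $a$ whose zeros are simple and are the $t_m$, and put
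\[
\phi_z=a(z)\sum_m\frac{b_m}{t_m-z}\,e_m .
\]
This function is entire and never zero, and $D\phi_z=z\phi_z$. Since $\mD(D)=\mD(A)+\bC\phi_i$, the vectors $\phi_z$ span a core for $D$.

For $y\in\ell^2$, the functional $x\mapsto\sum y_m\langle x,e_m\rangle$ has the transform
\[
f(z)=a(z)\sum_m\frac{b_my_m}{t_m-z}.
\]
Denote this functional by $\varphi_f$, and put $\|f\|=\|y\|$. Then $f^\#$ corresponds to $\bar y$. If $f(\la)=0$ and $\la\notin\bR$, then $\frac{z-\bar\la}{z-\la}f$ corresponds to $\frac{t_m-\bar\la}{t_m-\la}y_m$. By (A), these functions form a space $\cH(E)$.

Every $\varphi\in X'$ can be written as $\sum_{j\le k}\varphi_{f_j}\circ D^j$, and then $\hat\varphi=\sum z^jf_j$. By \eqref{scale}, the transforms fill $\cP$. We prove by induction on $k$ that $\hat\varphi=0$ implies $\varphi=0$. This is clear for $k=0$. If $k\ge1$, then $f_0(0)=0$, so $h=f_0/z\in\cH$. The functionals $\varphi_{f_0}$ and $\varphi_h\circ D$ agree on a core, hence on $\mD(D)$. Thus $\varphi=\psi\circ D$, where $\hat\psi=0$ and $\psi$ has a representation with $k-1$ in place of $k$. This proves (i).

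The map $(f_0,\dots,f_k)\mapsto\sum z^jf_j$ from $\cH^{k+1}$ onto $\cH_k$ is bounded, hence open. Therefore the polar of a $\|\cdot\|_k$-ball is bounded in $\cH_k$, and each $x\in X$ acts as a bounded functional on $\cH_k$. The latter fact gives the necessity in (ii). It also shows that the closed balls of a closed subspace of $\cH_k$ are weak-star compact, so the sufficiency follows from (D).

Finally, $A-\la$ has range $H$ unless $\la=t_m$. In that case its range is $e_m^\perp$, while $(D-t_m)\phi'_{t_m}=\phi_{t_m}$ is a nonzero multiple of $e_m$. So $D-\la$ maps $\mD(D)$ onto $H$, and (iii) follows.
\end{proof}

From now on we identify $X'$ with $\cP$. A \emph{submodule} is a weak-star closed subspace invariant under multiplication by $z$. The map $\cJ\mapsto\cM=\cJ^\perp$ is an order-reversing bijection of $\mJ$ onto the nonzero submodules. We put $\ind\cM=\ind\cJ$.

\section{Subspaces with discrete spectrum}\label{S:disc}

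\subsection{The index}

\begin{lemma}\label{L:ind}
Let $\cM$ be a nonzero submodule.
\begin{enumerate}[(i)]
\item $(z-\la)\cM$ is a submodule. Its codimension in $\cM$ is positive, independent of $\la$, and equal to the index.
\item If $\cM=\cM_k+z\cM$, then $\cM=\bC[z]\cM_k$.
\item A submodule generated by one nonzero function has index one. If $\cM$ is the closed span of submodules $\cM^1,\dots,\cM^m$ with $\cM^j=\bC\psi_j+(z-\la)\cM^j$, then $\cM=\spn\{\psi_j\}+(z-\la)\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{scale} we have $(z-\la)\cM\cap\cH_{k+1}=(z-\la)\cM_k$, and this space is closed. So $(z-\la)\cM$ is a submodule. It is the annihilator of $\{x:(D-\la)x\in\cJ\}$, hence its codimension is the index computed at $\la$.

The quotient $\cM/(z-\la)\cM$ is the increasing union of the spaces $\cM_{k+1}/(z-\la)\cM_k$. The operators $z-\la:\cM_k\to\cM_{k+1}$ are bounded below and depend continuously on $\la$, so the codimension of their range is constant. If the index were zero, every $f\in\cM$ would vanish to infinite order at $\la$.

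(ii) If $f\in\cM_l$ with $l>k$, then $f=h+zf_1$ with $h\in\cM_k$, and $f_1\in\cM_{l-1}$ by \eqref{scale}. Now use induction on $l$.

(iii) If $g$ generates $\cM$, then $\bC g+(z-\la)\cM$ is closed and contains $\bC[z]g$. Likewise, $\spn\{\psi_j\}+(z-\la)\cM$ is closed and contains every $\cM^j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:index}(i)]
Independence of $\la$ is part of Lemma \ref{L:ind}. By Proposition \ref{P:model}(iii), $D-\la$ induces a linear isomorphism
\begin{equation}\label{snake}
\{x:\ (D-\la)x\in\cJ\}/(\cJ+\bC\phi_\la)\cong\cJ/(D-\la)\cJ .
\end{equation}
Thus $D-\la$ is bijective on $\cJ$, and then continuously invertible, if and only if $\ind\cJ=1$ and $\phi_\la\notin\cJ$. The points $\la$ with $\phi_\la\in\cJ$ are the common zeros of $\cJ^\perp\neq\{0\}$, so they form a discrete set.
\end{proof}

\subsection{General form of subspaces of index one}

Let $\ind\cJ=1$ and $\cM=\cJ^\perp$. The kernel of $(D-\la)^p$ is spanned by $\phi_\la^{(j)}$, $j<p$, so the spectrum $\Lambda$ is the common zero divisor of $\cM$. The functions in $\cM$ which vanish at $\la$ to higher order than $\Lambda$ prescribes form a hyperplane. This hyperplane contains $(z-\la)\cM$, and hence equals it.

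So excess zeros can be divided out in $\cM$, and therefore in each $\cM_k$. In particular, a nonzero $\cM_k$ has common zero divisor $\Lambda$. It is then not contained in $z\cM$, and Lemma \ref{L:ind}(ii) gives
\begin{equation}\label{gen}
\cM=\bC[z]\cM_k\quad\text{whenever }\cM_k\ne\{0\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:class}]
The annihilator in $H'$ of the closure of $\cJ$ in $H$ is $\cM_0$.

(i) Suppose that $\cM_0\neq\{0\}$. Then $\cM_0/G$ is nearly invariant in $\cK_\Lambda$, so $\cM_0=e^{i\gamma z}G\cL$ as in Lemma \ref{L:near}.

For any space $\cN=e^{i\gamma z}G\cL$ of this form, consider the condition
\begin{equation}\label{sat}
f\in\cN,\ zf\in\cH\quad\Longrightarrow\quad zf\in\cN .
\end{equation}
Write $\cK_\Lambda=\cH(F)$. For $h\in\cL$, each of the relations $ze^{i\gamma z}Gh\in\cH$ and $zh\in\cK_\Lambda$ is equivalent to $zh/F\in L^2(\bR)$. By Lemma \ref{L:sat}, \eqref{sat} holds if and only if $\cL$ is saturated. Clearly $\cN=\cM_0$ satisfies \eqref{sat}, and $\cJ=\cJ_{\cL,\gamma}$ by \eqref{gen}.

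Conversely, let $\cN$ satisfy \eqref{sat}. Choose $g\in\cN$ with $(g/G)(0)\neq0$. Since $\cN\subset\bC g+z\cN$, the space
\[
\cN^{(k)}=\sum_{j\le k}z^j\cN=\spn\{g,\dots,z^{k-1}g\}+z^k\cN
\]
is closed in $\cH_k$. Suppose that $f=pg+z^{k+1}h$ lies in $\cH_k$, where $\deg p\le k$ and $h\in\cN$. Then $zh\in\cH$ by \eqref{scale}, so $zh\in\cN$ and $f\in\cN^{(k)}$. By induction, $\bC[z]\cN\cap\cH_k=\cN^{(k)}$ for all $k$.

Hence $\cM=\bC[z]\cN$ is a submodule with $\cM_0=\cN$. Its common zero divisor is $\Lambda$, and $\cM=\bC g+z\cM$, so it has index one. The rule for inclusions, and with it the uniqueness of $(\cL,\gamma)$, follows from Lemma \ref{L:near}. The pair $(\cK_\Lambda,0)$ is always allowed.

(ii) Suppose that $\cM_0=\{0\}$, and let $k$ be minimal with $\cM_k\ne\{0\}$. Every nonzero $g\in\cM_k$ has zero divisor exactly $\Lambda$, since otherwise division would give a nonzero element of $\cM_{k-1}$. Hence $\cM_k=\bC g$, and $\cM=\bC[z]g$ by \eqref{gen}.

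Conversely, if $g\in\cP\setminus\cH$, then $\bC[z]g\cap\cH_k$ has dimension at most $k$ by \eqref{scale}. So $\bC[z]g$ is a submodule of index one which meets $\cH$ trivially. It determines $g$ up to a constant factor.

The quotient of two such functions with the same zeros is entire, zero-free, and of bounded type in both half-planes. By Krein's theorem \cite[Lecture 16]{Le} it has exponential type, and so it equals $ce^{i\beta z}$ with $\beta\in\bR$. Finally, $e^{i\beta z}g\in\cP\setminus\cH$ if and only if $\mt(g/E)\le\beta\le-\mt(g^\#/E)$.
\end{proof}

\begin{remark}
Without saturation, $\bC[z]\cL$ need not be closed. For the maximal Jacobi operator of an indeterminate moment problem, the polynomials are dense in $\cH$. Then $\cL=\bC$ belongs to the chain, while $\bC[z]$ is a proper dense subspace of $\cP$. The converse statement (iv) in the theorem on annihilators in \cite{AB} should be read with such a restriction.
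\end{remark}

The \emph{residual part} of $\cJ$ is $\cJ_{res}=\bigcap p(D)\cJ$, where $p$ runs over the nonzero polynomials.

\begin{corollary}\label{C:chain}
Let $\ind\cJ=1$. The subspaces of index one with the same spectrum and the same residual part as $\cJ$ form a chain. Its least element is the closed span of $\cJ_{res}$ and the root vectors in $\cJ$.
\end{corollary}

\begin{proof}
By \eqref{snake}, $p(D)\cJ$ has finite codimension in $\cJ$, so it is closed. Hence $\cR=\cJ_{res}^\perp$ is the closure of
\[
\cR^\circ=\{f\in\cP:\ pf\in\cM\text{ for some polynomial }p\neq0\}.
\]
Put $\tau_+(\cM)=\sup\mt(f/E)$ and $\tau_-(\cM)=\sup\mt(f^\#/E)$, taken over $0\ne f\in\cM$. Upper bounds on these two mean types define a submodule, by Proposition \ref{P:model}(ii). Therefore $\tau_\pm(\cM)=\tau_\pm(\cR)$.

Let $\cM'$ correspond to another subspace in the family, and choose $k$ with $\cM_k,\cM_k'\ne\{0\}$. Lemmas \ref{L:near} and \ref{L:G}, applied to $\cH_k$, give $\cM_k=e^{i\gamma z}G\cL$ and $\cM'_k=e^{i\gamma'z}G\cL'$. We have $\tau_\pm(\cM)=c_\pm-\theta(\cL)\mp\gamma$, and similarly for $\cM'$ with the same constants $c_\pm$. Thus $\gamma=\gamma'$, and $\cM$ and $\cM'$ are comparable by (B) and \eqref{gen}.

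All zeros can be divided out in $\cR^\circ$. So $\cR^\circ\subset\bC g+z\cR$ for some $g\in\cR^\circ$ with $g(0)\neq0$, and $\cR$ has index one and no common zeros. In other words, $\cJ_{res}$ has void spectrum. The closed span in the statement has the annihilator $\{f\in\cR: f\text{ vanishes on }\Lambda\}$. This submodule contains $\cM$ and admits division by excess zeros, so it has index one and common zero divisor $\Lambda$. The span lies between $\cJ_{res}$ and $\cJ$, so its residual part is $\cJ_{res}$. It is contained in every member of the family.
\end{proof}

\section{Subspaces whose spectrum is the whole plane}\label{S:full}

\subsection{Finite index}

The idea is to extend division by $z$ to a self-adjoint operator with simple spectrum. The extension costs $n$ generators, and a cyclic vector supplies the last one.

\begin{proof}[Proof of Theorem \ref{T:finite}(i)]
In view of Lemma \ref{L:ind}(iii), it suffices to show that a submodule $\cM$ of index $n$ is generated by $n+1$ functions.

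Choose $k\ge1$ with $\cM=\cM_k+z\cM$. In the Hilbert space $\cM_k$, the closed subspace $\cN=z\cM_{k-1}$ has an $n$-dimensional orthogonal complement $\cY$. The operator $S:\cN\to\cM_k$, $Sf=f/z$, is compact. It is symmetric, since the norm is an $L^2$-norm on $\bR$. If $P$ is the projection onto $\cN$, then $SP+(SP)^*(I-P)$ is a compact self-adjoint extension of $S$.

As $S$ has no eigenvectors, the eigenspaces of any compact self-adjoint extension $K$, including its kernel, meet $\cN$ trivially. In particular they have dimension at most $n$.

We claim that $K$ can be chosen with simple eigenvalues. Suppose that its largest multiplicity is $d\ge2$. None of the countably many eigenspaces is orthogonal to $\cY$, so there is $y\in\cY$ which is orthogonal to none of them. Let $Z$ be the closed span of the projections of $y$ onto the eigenspaces. For real $t$, the operator $K_t=K+t\langle\cdot,y\rangle y$ extends $S$ and is reduced by $Z$. On $Z^\perp$ it equals $K$ and has multiplicities at most $d-1$.

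An eigenvector of $K_t|Z$ cannot be orthogonal to $y$, for it would be an eigenvector of $K$ orthogonal to $Z$. So the eigenvalues of $K_t|Z$ are simple. If $u,u'\in Z$ are eigenvectors of $K_t$ and $K_{t'}$ with the same eigenvalue, then $(t-t')\langle u,y\rangle\langle y,u'\rangle=0$, whence $t=t'$. Therefore, for all but countably many $t$, the operators $K_t|Z$ and $K|Z^\perp$ have no common eigenvalue. For such $t$ all multiplicities of $K_t$ are at most $d-1$. Repeating this step proves the claim.

The map $f\mapsto zKf-f$ takes $\cM_k$ into $\cM$ and vanishes on $\cN$. Its range $\mathcal G$ has dimension at most $n$ and contains $\ker K$. Let $u_j$ be an orthonormal basis of $(\ker K)^\perp$ with $Ku_j=u_j/s_j$. The real numbers $s_j$ are distinct. Put
\[
h_p=\sum_j2^{-j}e^{-|s_j|}s_j^p\,u_j,\qquad p\ge0 .
\]
Since $Kh_{p+1}=h_p$, we have $zh_p-h_{p+1}\in\mathcal G$. So the submodule $\cM'$ generated by $\mathcal G$ and $h_0$ contains every $h_p$.

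If $v\in\cM_k$ is orthogonal to all $h_p$, then all moments of the measure $\sum_j2^{-j}e^{-|s_j|}\langle u_j,v\rangle\delta_{s_j}$ vanish. Its Fourier transform is analytic in a strip, so the measure is zero and $v\in\ker K$. Hence $\cM'\supset\cM_k$, and $\cM'=\cM$ by Lemma \ref{L:ind}(ii).
\end{proof}

\subsection{Optimality of $n+1$}

In this subsection $D=-i\,d/dx$, $X=C^\infty[0,\ell]$ and $\phi_z(x)=e^{izx}$. For $n=1$, the subspace $\{0\}$ cannot be defined by one functional, because a functional with zero-free transform is a multiple of a point evaluation.

Let $n\ge2$. After rescaling we may assume $\ell>2\pi$. Fix points $2\pi<x_3<\dots<x_n\le\ell$ (none if $n=2$). Choose perfect squares $R_j$ with $R_1\ge100$ and $\log R_{j+1}\ge R_j$, and put
\[
\alpha_j=\frac1{j+5},\qquad B_j=\{R_j+1,\dots,R_j+\sqrt{R_j}\},\qquad \Sigma_j=B_j+\alpha_j,\qquad\Sigma=\bigcup_j\Sigma_j .
\]
Note that $\Sigma_1\cup\dots\cup\Sigma_{j-1}$ has at most $\log R_j$ points. With $\tilde v(z)=\int_0^{2\pi}v(x)e^{-izx}dx$, define
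\[
\cJ=\{v\in X:\ v\text{ is flat at }0,2\pi,x_3,\dots,x_n,\text{ and }\tilde v=0\text{ on }\Sigma\}.
\]
Integration by parts shows that $\cJ\in\mJ$. Let $\cM=\cJ^\perp$. We first represent $\cM$ by vector-valued functions. Write $\Omega=\{z:\operatorname{dist}(z,\mathbb Z)\ge1/3\}$.

\begin{lemma}\label{L:vec}
There is an injective linear map $\varphi\mapsto\ff=(f_1,\dots,f_n)$ from $\cM$ to $\bC^n$-valued meromorphic functions with the following properties.
\begin{enumerate}[(i)]
\item $\varphi\circ D$ is mapped to $z\ff$. The evaluations at $0,2\pi,x_3,\dots,x_n$ are mapped to the standard basis vectors.
\item $f_3,\dots,f_n$ are polynomials. The poles of $f_1,f_2$ are simple and lie in $\Sigma$, and $f_1+e^{2\pi i\alpha_j}f_2$ has no poles on $\Sigma_j$. For each $\la\in\Sigma$ there is $\varphi\in\cM$ for which $f_2$ has a pole at $\la$.
\item $\log|\ff(z)|\le C_\varphi\log^2(2+|z|)$ on $\Omega$.
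\end{enumerate}
Moreover, $\ind\cJ=n$.
\end{lemma}

\begin{proof}
Let $b(z)=\prod_{k\ge1}(1+z/2^k)$ and
\[
U(z)=\frac{e^{-i\pi z}\sin\pi z}{b(z)}\prod_j\prod_{p\in B_j}\Big(1-\frac{\alpha_j}{z-p}\Big).
\]
This function is entire. Its zeros are simple and include $\Sigma$. On $\Omega$, the logarithm of the modulus of the double product is bounded in absolute value by
\[
\sum_j\sum_{p\in B_j}|z-p|^{-1}=O(\log(2+|z|)).
\]
Also on $\Omega$, we have $\log|b(z)|=O(\log^2(2+|z|))$, and $|b|$ grows faster than any polynomial. Writing $y=\operatorname{Im}z$ and $y^\pm=\max(\pm y,0)$, we obtain for every $N$
\begin{equation}\label{U}
e^{-C\log^2(2+|z|)}\le|U(z)|e^{-2\pi y^+}\le C_N(1+|z|)^{-N},\qquad z\in\Omega .
\end{equation}
By the maximum principle and the Paley--Wiener theorem, $U=\tilde u$ for some $u\in C^\infty(\bR)$ supported in $[0,2\pi]$. Thus $u\in\cJ$. The functions
\[
u_z^+(x)=i\int_0^xe^{iz(x-t)}u(t)\,dt,\qquad u_z^-(x)=-i\int_x^{2\pi}e^{iz(x-t)}u(t)\,dt
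\]
satisfy $(D-z)u_z^\pm=u$ and $u_z^+-u_z^-=iU(z)\phi_z$.

Every $\varphi\in\cM$ is supported in $[0,2\pi]\cup\{x_3,\dots,x_n\}$. So $\varphi=\varphi^\circ+\sum_{k\ge3}\delta_{x_k}\circ f_k(D)$, where the $f_k$ are polynomials and $\varphi^\circ\in\cM$ is supported in $[0,2\pi]$. Put
\[
f_1(z)=-\frac{\varphi^\circ(u_z^-)}{iU(z)},\qquad f_2(z)=\frac{\varphi^\circ(u_z^+)}{iU(z)e^{2\pi iz}} .
\]
Then
\begin{equation}\label{sum}
f_1+e^{2\pi iz}f_2=\widehat{\varphi^\circ},
\end{equation}
so the map is injective. Part (i) follows from $\varphi^\circ(u)=0$ and $u_z^+(0)=u_z^-(2\pi)=0$.

If $U(w)=0$ and $w\notin\Sigma$, then $u_w^+=u_w^-$ is supported in $[0,2\pi]$ and has the transform $U(z)/(z-w)$. Hence it belongs to $\cJ$, and $f_1,f_2$ have no pole at $w$. The assertion about $\Sigma_j$ follows from \eqref{sum}, because $e^{2\pi iz}=e^{2\pi i\alpha_j}$ there. For $\la\in\Sigma$, the functional $\varphi(v)=\tilde v(\la)$ satisfies $\varphi\circ(D-\la)=i\delta_0-ie^{-2\pi i\la}\delta_{2\pi}$. By (i), its component $f_2$ has a pole at $\la$. This proves (ii).

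The norm of $u_z^\pm$ in $C^N[0,2\pi]$ is $O((1+|z|)^Ne^{2\pi y^\mp})$. Together with \eqref{U} this gives (iii).

Finally, let $w\notin\bR$. The map $\varphi\mapsto\ff(w)$ is onto $\bC^n$ and vanishes on $(z-w)\cM$, so $\ind\cJ\ge n$. If $(D-w)v\in\cJ$ and $v$ vanishes at the $n$ points $0,2\pi,x_3,\dots,x_n$, then $v$ is flat at them and $\tilde v=0$ on $\Sigma$. Hence $\ind\cJ\le n$.
\end{proof}

The residues of $\ff$ have a fixed direction on each block $\Sigma_j$, and this direction changes slowly with $j$. This forces $\ff$ to have very few zeros. For $0\ne\varphi\in\cM$ let $\nu_\varphi(w)$ be the largest $k$ with $\varphi\in(z-w)^k\cM$.

\begin{lemma}\label{L:few}
$\sum_{|w|\le r}\nu_\varphi(w)=O(\log^2r)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
If one of the polynomials $f_3,\dots,f_n$ is nonzero, the sum is at most its degree. Otherwise choose $z_0$ with $\operatorname{Re}z_0<0$ and $(f_1(z_0),f_2(z_0))\neq0$. The functions
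\[
g_j=f_1+e^{2\pi i\alpha_j}f_2=(f_1+f_2)+(e^{2\pi i\alpha_j}-1)f_2
\]
satisfy $|g_j(z_0)|\ge c/j$ for large $j$, whether or not $f_1+f_2$ vanishes at $z_0$. Given a large $r$, choose $j$ with $R_j\le10r<R_{j+1}$ and put
\[
h(z)=g_j(z)\prod_{\la\in\Sigma_1\cup\dots\cup\Sigma_{j-1}}(1-z/\la).
\]
This function is analytic in $|z|<10r$, and the same is true with any element of $\cM$ in place of $\varphi$. By Lemma \ref{L:vec}(i), $h$ therefore vanishes to order at least $\nu_\varphi(w)$ at each point $w$ of that disc.

We have $|h(z_0)|\ge c/j$ and $\log j=O(\log r)$. A circle $|z|=\rho$ with $\rho\in(5r,6r)$ and $\rho-\frac12\in\mathbb Z$ lies in $\Omega$, and $\log|h|\le C\log^2r$ on it. Jensen's formula on the disc $|z-z_0|\le4r$ now gives the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:finite}(ii)]
Let $Q(z)=\prod_{\la\in\Sigma}(1-z/\la)$. This function has order at most $1/2$. For $\varphi_1,\dots,\varphi_n\in\cM$ with images $\ff_1,\dots,\ff_n$, put
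\[
\Delta(\varphi_1,\dots,\varphi_n)=Q\det(\ff_1,\dots,\ff_n).
\]
By Lemma \ref{L:vec}(ii), after one row operation only the second row has poles on $\Sigma_j$. So $\Delta$ is entire. For fixed $w$, its value at $w$ is an alternating $n$-linear form on $\cM/(z-w)\cM$. This form is not zero. To see this for $w\notin\Sigma$, take the $n$ evaluations. For $w\in\Sigma$, replace $\delta_{2\pi}$ by a functional whose $f_2$ has a pole at $w$.

Suppose now that $\cM$ is the closed span of submodules $\cM^1,\dots,\cM^n$ of index one. Choose $0\ne\varphi_i\in\cM^i$ and let $F=\Delta(\varphi_1,\dots,\varphi_n)$. Given $w$, write $\varphi_i=(z-w)^{k_i}\psi_i$ with $\psi_i\in\cM^i\setminus(z-w)\cM^i$. By Lemma \ref{L:ind}(iii), the $\psi_i$ span $\cM$ modulo $(z-w)\cM$. Thus $\Delta(\psi_1,\dots,\psi_n)(w)\neq0$, and $F$ vanishes at $w$ to order exactly $\sum k_i\le\sum\nu_{\varphi_i}(w)$.

In particular $F\not\equiv0$, and by Lemma \ref{L:few} it has $O(\log^2r)$ zeros in $|z|\le r$. By Lemma \ref{L:vec}(iii),
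\begin{equation}\label{FQ}
\log|F(z)|\le\log|Q(z)|+C\log^2(2+|z|),\qquad z\in\Omega .
\end{equation}
So $F$ has order at most $1/2$, and $F(z)=cz^q\prod(1-z/w)$ over its nonzero zeros $w$.

For large $j$ there is a point $\zeta_j\in[R_j+i,R_j+2i]$ at distance at least $1/R_j$ from all zeros of $F$. Each of the $O(\log^2R_j)$ factors with $|w|\le3R_j$ has modulus at least $1/(3R_j^2)$ at $\zeta_j$. For the other zeros, $\sum|\zeta_j/w|=O(\log^2R_j)$. Hence
\[
\log|F(\zeta_j)|\ge-C\log^3R_j .
\]
On the other hand, each of the $\sqrt{R_j}$ factors of $Q(\zeta_j)$ which come from $\Sigma_j$ has modulus at most $2/\sqrt{R_j}$. The earlier blocks contribute at most $C\log^2R_j$ to $\log|Q(\zeta_j)|$, and the later ones at most $C$. So \eqref{FQ} gives $\log|F(\zeta_j)|\le-\sqrt{R_j}$ for large $j$, a contradiction.
\end{proof}

\subsection{Arbitrary index and universality}

We work in the closed invariant subspace $C^\infty(A)=\bigcap_k\mD(A^k)$ of $X$. Its elements are the vectors $x=\sum x_me_m$ with $\sum|x_m|^2t_m^{2k}<\infty$ for all $k$. Call $N\subset\bN$ \emph{sparse} if it is infinite and $\sum_{m\in N}(1+t_m^2)^{-1}<\infty$. For such $N$, the functional $L_Nx=\sum_{m\in N}x_m$ is continuous. The following lemma is a version of Borel's theorem on Taylor series.

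\begin{lemma}\label{L:borel}
\begin{enumerate}[(i)]
\item If $N$ is sparse and $(c_k)_{k\ge0}$ is any sequence, there is $x\in C^\infty(A)$ supported in $N$ with $L_NA^kx=c_k$ for all $k$.
\item Under condition (i) of Theorem \ref{T:univ}, there is a continuous map $\pi$ of $C^\infty(A)$ onto $s^\bN$ with $\pi A=B\pi$, where $B(y_0,y_1,\dots)=(y_1,y_2,\dots)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use (E). On a bounded set of functionals on $C^\infty(A)$, the values at $e_m$ are bounded by $C(1+|t_m|)^q$ for some $C$ and some integer $q$.

(i) The adjoint of $x\mapsto(L_NA^kx)_k$ sends a polynomial $P$ to $(P(t_m))_{m\in N}$. The above bound forces $\deg P\le q$. Lagrange interpolation at $q+1$ fixed nodes then bounds the coefficients.

(ii) Now $C^\infty(A)=s$. Choose an integer $r\ge2$ so large that $|t_{m^r}|\ge|t_m|+1$ for all $m\ge2$. The sets $N_j=\{(4j+2)^{r^l}:l\ge0\}$, $j\ge1$, are sparse. They are disjoint, since the power of $2$ which divides $(4j+2)^{r^l}$ determines $l$. As $m\ge j$ on $N_j$, the map $Lx=(L_{N_j}x)_j$ is continuous into $s$. Put $\pi x=(LA^kx)_{k\ge0}$.

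A functional on $s^\bN$ is a finite sequence $(\eta^{(k)})$ in $s'$. The adjoint of $\pi$ sends it to the functional whose value at $e_m$, $m\in N_j$, is $P_j(t_m)$, where $P_j(t)=\sum_k\eta^{(k)}_jt^k$. If these values are bounded by $C(1+|t_m|)^q$, then $\deg P_j\le q$ for all $j$.

The nodes $t_m$ given by the first $q+1$ elements of $N_j$ are at mutual distance at least one, and they are $O(j^{pr^q})$. Lagrange interpolation gives $|\eta_j^{(k)}|\le C'j^{q'}$, where $C'$ and $q'$ depend only on $C$ and $q$. So preimages of bounded sets are bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:index}(ii)]
The subspace $\{0\}$ has index one. Take $d$ disjoint sparse sets $N_j$, where $1\le d\le\infty$, and let
\[
\cJ=\{x\in C^\infty(A):\ L_{N_j}A^kx=0\text{ for all }j,k\}.
\]
Choose $v_j$ supported in $N_j$ with $L_{N_j}A^kv_j=i^k$ for all $k$. The operator $D-i$ maps $\phi_i$ and the $v_j$ into $\cJ$. These vectors are independent modulo $\cJ$, since $\phi_i\notin\mD(A)$. So $\ind\cJ\ge d+1$.

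If $(D-i)x\in\cJ$, then $x=c\phi_i+v$ with $v\in C^\infty(A)$ and $L_{N_j}A^kv=i^kL_{N_j}v$. For finite $d$ it follows that $v-\sum_j(L_{N_j}v)v_j\in\cJ$. Thus $\ind\cJ=d+1$.
\end{proof}

The last proof combines Lemma \ref{L:borel} with two known ideas: Rota's modelling of an operator by a backward shift \cite{Ro}, and Vogt's use of a surjection $s\to s^\bN$ \cite{Vo}.

\begin{proof}[Proof of Theorem \ref{T:univ}]
The space $\mD(A^{k+1})$ is closed and of codimension $k+1$ in $\mD(D^{k+1})$, being complementary to $\ker(D-i)^{k+1}$. Therefore the singular numbers $\sigma_m$ of the inclusion $\mD(D^{k+1})\to\mD(D^k)$ satisfy
\begin{equation}\label{sing}
\sigma_{m+k+1}\le C_k(1+|t_m|)^{-1}.
\end{equation}

Assume (i). By \eqref{sing}, the inclusion $\mD(D^{k+l})\to\mD(D^k)$ is Hilbert--Schmidt for large $l$. So $X$ is nuclear, and so are all quotients of its closed subspaces.

Conversely, let $T$ be a continuous operator on a nuclear Fr\'echet space $Y$. By (F) and the surjection $\pi:s\to s^\bN$, there are a closed subspace $Y_2\subset s$ and a continuous surjection $\rho:Y_2\to Y$. As $s\cong s\times\bC$, we may assume $Y_2\ne s$. The closed subspaces
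\[
Z_1=(\ker\rho)^\bN,\qquad Z_2=\{(y_k)\in Y_2^\bN:\ \rho y_{k+1}=T\rho y_k\text{ for all }k\}
\]
of $s^\bN$ are $B$-invariant. Hence $\cJ_1=\pi^{-1}Z_1$ and $\cJ_2=\pi^{-1}Z_2$ belong to $\mJ$. The map $x\mapsto\rho((\pi x)_0)$ takes $\cJ_2$ onto $Y$, has kernel $\cJ_1$, and intertwines $D$ with $T$. By the open mapping theorem it induces the required similarity. This proves (ii).

Take $y\in s\setminus Y_2$ and $x\in C^\infty(A)$ with $\pi x=(i^ky)_k$. Then $D-i$ maps $x$ and $\phi_i$ into $\cJ_1$, and these two vectors are independent modulo $\cJ_2$. Every invariant subspace between $\cJ_1$ and $\cJ_2$ thus has index at least two, and hence spectrum $\bC$.

Finally, assume (ii). Then $C^\infty(A)$ is nuclear, so $\sum(1+|t_m|)^{-l}<\infty$ for some $l$. Since $|t_m|$ increases, the lower bound in (i) follows.

There is also a continuous open map $\rho$ of some $\cJ_2$ onto $s$. Put $|y|_p^2=\sum m^{2p}|y_m|^2$. Choose $k$ with $|\rho x|_0\le C\|x\|_k$. Then choose $p$ such that every $y\in s$ has a preimage $x$ with $\|x\|_{k+1}\le C|y|_p$. The $\|\cdot\|_{k+1}$-unit ball of $\cJ_2$ lies within $\|\cdot\|_k$-distance $\sigma_m$ of an $(m-1)$-dimensional subspace. By orthogonal projection, this subspace can be taken inside the $\|\cdot\|_k$-closure of $\cJ_2$, to which $\rho$ extends with values in $\ell^2$. Hence the ellipsoid $\{|y|_p\le1\}$ lies within distance $C^2\sigma_m$ of an $(m-1)$-dimensional subspace of $\ell^2$. Its $m$-th semiaxis is $m^{-p}$, so $m^{-p}\le C^2\sigma_m$. With \eqref{sing}, this gives the upper bound in (i).
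\end{proof}

\end{document}
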